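\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FLU}{\mathrm{FLUID}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Surge Pricing and Dispatch for a Fleet of Strategic Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ride-hailing platform must price and match rides while demand shifts at random, and must pay drivers so that they accept its dispatches. We study this problem with $N$ strategic drivers, $L$ locations, and Poisson demand modulated by an arbitrary stochastic process. We give a mechanism under which following every dispatch is a dominant strategy, the budget balances in expectation, and welfare is at least an explicit fraction $\alpha(N,L)\ge 1-\sqrt{L/N}$ of the optimum with obedient drivers. A ride pays its cost, a fixed share of its net fare, and an additive surge that does not depend on its length or destination. The fraction $\alpha(N,L)$ depends on neither the horizon nor the surge process. It comes from a dispatch rule that keeps the fleet in an exact product-form distribution at every instant, although demand has no steady state. Against the fluid benchmark, $\alpha(N,L)$ is the best possible constant for every $N$ and $L$, and stationary demand is already the worst case. Against the true optimum, improving the order $\sqrt{L/N}$ of the loss is NP-hard.
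\end{abstract}

\section{Introduction}

Demand in a ride-hailing marketplace rises and falls with rush hours, weather, and public events. Platforms respond with \emph{surge} prices, which ration rides and draw drivers to where they are needed. Because surge comes and goes, a trip affects a driver's earnings after it ends: it determines where and when she is next available. If pay ignores this effect, drivers reject some trips and wait for others.

\citet{gn} analyze this problem for one driver, one location, and a two-state Markovian surge. They show that multiplicative surge is not incentive compatible, and they construct incentive compatible payments that are close to \textbf{additive surge}. They identify multiple drivers, space, and non-Markovian surge as beyond their analysis, and they close by asking how matching and pricing should be designed together under such uncertainty.

With many drivers, even the problem without incentives is poorly understood. Each ride moves a car, so a random shortage in one place causes later shortages elsewhere. Sharp guarantees for a finite fleet come from the steady state of a closed queueing network, and so they assume that demand is constant. Guarantees for changing demand are asymptotic in the size of the market or require the change to be slow.

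We show that the steady-state guarantee against the fluid benchmark holds under \emph{every} surge process, with exactly the same constant, and that it can be implemented in dominant strategies with additive surge.

\subsection{Contributions}

Our model has $N$ drivers and $L$ locations. An exogenous world process, which need not be Markovian or stationary, determines arrival rates, rider values, costs, and travel times. A \emph{fluid plan} says how a divisible fleet would respond to this process. The best plan bounds the welfare of every policy.

We first give a dispatch rule that executes any plan online. On every path of the world, it makes each ride and each relocation exactly $\alpha$ times as often as planned, in expectation (Theorem~\ref{thm:dispatch}). Here
\begin{equation}\label{eq:alpha}
\alpha=\alpha(N,L)=\frac{\sum_{s=0}^{N-1}\binom{s+L-1}{s}\frac{N^{N-1-s}}{(N-1-s)!}}{\sum_{s=0}^{N}\binom{s+L-1}{s}\frac{N^{N-s}}{(N-s)!}}\;\ge\;1-\sqrt{L/N}.
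\end{equation}
For example, $\alpha>0.9$ with one hundred drivers per location, and $\alpha>0.38$ with one. Since costs scale along with values, the guarantee is for net welfare.

In Theorem~\ref{thm:main}, our main result, we combine this rule with posted rider prices and additive surge pay. Following dispatches is a dominant strategy, no group of drivers gains by colluding, and the budget balances in expectation. Every driver and every class of riders receives exactly $\alpha$ times its competitive equilibrium payoff.

We then show that the guarantee is tight in two senses. No policy beats $\alpha(N,L)$ against the fluid benchmark, for any $N$ and $L$ (Theorem~\ref{thm:tight}). Approximating the true optimum within $1-c\sqrt{L/N}$ is NP-hard, for an absolute constant $c>0$ (Theorem~\ref{thm:hard}).

Finally, we treat fixed starting positions, and we show that for smooth demand curves, fares that respond to local supply reduce the loss to order $(L/N)^{2/3}$.

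\subsection{Related Work}

\textbf{Strategic drivers.} \citet{mfp} give welfare-optimal prices under which accepting dispatches is a subgame-perfect equilibrium, when all future demand is known. They also rule out a dominant-strategy mechanism with the same properties. Our mechanism is outside that impossibility because it is approximately optimal and balances the budget only in expectation. The closest model to ours is that of \citet{cft}, who combine city-wide shocks with independent rider noise. Their incentive and welfare guarantees are approximate, and become exact as the market grows with the network and scenario tree fixed. They allow driver entry, private disutilities, and more general rider noise. In return for omitting these, we obtain exact incentives and an explicit bound in every finite market. Paying a driver the change in her continuation value is an idea common to these papers and to \citet{gn}.

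\textbf{Closed networks with stationary demand.} \citet{wj} and \citet{bfl} observe that balanced flows make availability equal at all locations, and so obtain a fixed fraction of a fluid bound. \citet{bs} sharpen the analysis with travel times. The ratio~\eqref{eq:alpha} is the availability in such a stationary network at full load, and our lower bound on it is a standard mean-value argument \citep{rl}. Our contribution is to attain it without stationarity. \citet{es} compare static prices directly with the optimal policy and obtain a tight guarantee above $1/2$, even when $L\gg N$. Their bound is stronger than ours for stationary demand. Theorem~\ref{thm:hard} shows that no such constant is achievable in polynomial time in our model, unless $\mathrm P=\mathrm{NP}$.

\textbf{Time-varying demand.} \citet{kq} need no knowledge of arrival rates, but their loss grows with the speed at which rates change. \citet{clj} study known time-varying rates over a finite horizon. As the market scale $n$ grows, they obtain a loss of order $n^{-1/2}$ up to logarithms, and a faster rate with state-dependent prices.

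\textbf{Techniques.} Our analysis combines the output theorem of \citet{burke} (see \citealp{kelly}), the Poisson structure of time-varying infinite-server networks \citep{mw}, and the fact that a queue is stabilized when its service rate is proportional to its arrival rate \citep{whitt}. Starting an online algorithm in a random state whose law it preserves is also the idea behind the stationary contention resolution schemes of \citet{ann}. Their constant for selecting $k$ items equals $\alpha(k,1)$; their results for reusable resources assume stationary arrivals.

\paragraph{Organization.} Section~\ref{sec:model} presents the model. Section~\ref{sec:dispatch} gives the dispatch rule, and Section~\ref{sec:pay} the payments and the main theorem. Section~\ref{sec:limits} shows that the guarantee is tight, and Section~\ref{sec:ext} gives two extensions. All proofs are in the appendix.

\section{Model, driver incentives, and benchmark}\label{sec:model}

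\subsection{Model primitives}

\textbf{World.} Time consists of periods $t=1,\dots,T$, each an interval of unit length. A world path $\omega$ is drawn from a finite set and is revealed gradually; $\F_t$ is what is known about it at the start of period $t$. We place no restriction on its law. The world is exogenous: riders and random choices up to period $t$ reveal nothing about $\omega$ beyond $\F_t$.

\textbf{Moves.} Before period 1, the platform assigns the $N$ drivers starting positions among the $L$ locations. Each driver who is idle at the start of a period makes one \emph{move}. A move $e$ of period $t$ has an origin $o(e)$, a destination $d(e)$, and a cost $c_e\ge0$ to the driver. The finite set of moves and these attributes are determined by $\F_t$. The driver is next idle at $d(e)$ at the start of period $t_e>t$. We allow $t_e$ to be any stopping time of $(\F_t)$, so travel times may depend on later traffic.

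A move is either a \emph{ride} or \emph{empty}. Every location has the empty move \emph{wait}, which is free and lasts one period. Other empty moves (relocations) may or may not exist.

\textbf{Riders.} Each period has finitely many rider classes $j$, with arrival rates $\lambda_j>0$ and bounded value distributions determined by $\F_t$. Given $\omega$, the classes arrive as independent Poisson processes, and riders draw independent private values $v_j\ge0$. A rider who is not served leaves. Each ride $e$ serves one rider of one class; we write $e\in j$. A class may be served by several rides from different locations, so the platform has a matching decision.

\subsection{Driver strategies and earnings}

In each period the platform gives each idle driver one \emph{instruction}: a move from her location and a payment $w_e$. She may follow it. She may instead refuse it and make any empty move from her location, unpaid. Her earnings are her total payments minus her total costs, and her strategy may depend on the whole history. A mechanism is \textbf{incentive compatible (IC)} if following every instruction maximizes each driver's expected earnings after every history, whatever the other drivers do.

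\subsection{Platform objective and fluid benchmark}

Welfare is the total value of riders served minus the total cost of moves. Let $\OPT$ be the highest expected welfare of a planner who commands the drivers and sees all riders and values of the current period before acting.

Let $B_j(u)=\min_p\{pu+\E(v_j-p)^+\}$ for $u\in[0,1]$. This is the value obtained per arriving rider by serving the top $u$ fraction of class $j$. A \textbf{plan of mass $M$} consists of constants $x_a(1)\ge0$ with sum $M$ and, for the moves and classes of each period $t$, $\F_t$-measurable flows $z_e\ge0$ and fractions $u_j\in[0,1]$. On every world path it must satisfy
\[
\sum_{e\text{ in period }t:\;o(e)=a}z_e=x_a(t),\qquad
x_a(t)=\sum_{e:\;d(e)=a,\;t_e=t}z_e\quad(t\ge2),\qquad
\sum_{e\in j}z_e=\lambda_ju_j .
\]
Its value is $\E\big[\sum_j\lambda_jB_j(u_j)-\sum_ec_ez_e\big]$, with sums over all classes and moves on the realized path. Let $\FLU$ be the highest value of a plan of mass $N$.

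For an adapted process $h_a(t)$, set $h_a(t)=0$ when $t>T$. For a move $e$ of period $t$, write $\bar h_e=\E[h_{d(e)}(t_e)\mid\F_t]$.

\begin{lemma}\label{lem:fluid}
$\OPT\le\FLU$. For an optimal plan there are adapted prices $p_j$, adapted location values $h_a(t)\ge0$, and a constant $h_0$ with the following properties, where $p_e=p_j$ for $e\in j$ and $p_e=0$ for empty moves.
\begin{enumerate}
\item[(a)] For each move $e$ of period $t$, $\;p_e-c_e+\bar h_e\le h_{o(e)}(t)$, with equality if $z_e>0$.
\item[(b)] $\PP(v_j>p_j)\le u_j\le\PP(v_j\ge p_j)$.
\item[(c)] $\E h_a(1)=h_0$ for every $a$, and $\E\sum_ez_e(p_e-c_e)=Nh_0$.
\end{enumerate}
\end{lemma}

These are the conditions of a competitive equilibrium of the fluid market. In it each driver earns $h_0$, and class $j$ receives surplus $\lambda_j\E(v_j-p_j)^+$. We call these the \emph{competitive payoffs}.

\subsection{Practical considerations}

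\textbf{Period length.} Our bounds do not depend on the number of periods or on the arrival rates. Periods can be so short, and classes so fine, that a class rarely sees even one rider.

\textbf{Planning.} With finitely many values, the optimal plan solves a linear program whose size is polynomial in the scenario tree. That tree can be exponentially larger than a description of the world, and we do not address this difficulty. Our dispatch rule accepts any plan, including one computed period by period.

\textbf{Limitations.} Drivers are identical and risk neutral, and their costs are known. We use the Poisson assumption in an essential way. We also let the platform pay a driver to hold or change position; Section~\ref{sec:additive} describes when such payments are zero.

\section{Dispatch under arbitrary surge}\label{sec:dispatch}

In this section drivers follow their instructions.

\subsection{The reserve rule}

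Fix a plan of mass $M>0$. The platform keeps one token per idle driver. At location $a$, $q_a$ of the tokens form a \emph{reserve} and the other $m_a$ are \emph{free}. The starting state, which fixes the starting positions, is drawn from
\begin{equation}\label{eq:init}
\PP(q,m)\;\propto\;\prod_a\frac{x_a(1)^{m_a}}{m_a!},\qquad \sum_a(q_a+m_a)=N .
\end{equation}
Period $t$ then runs as follows.

\begin{enumerate}
\item Each free token at $a$ independently draws a move $e$ from $a$ with probability $z_e/x_a(t)$. (It draws wait if $x_a(t)=0$.) If $e$ is empty, the token becomes an instruction to make $e$. If $e$ is a ride, the token discards $e$ and joins the reserve at $a$ at a uniformly random time in the period.
\item Riders of class $j$ are quoted a price that they accept with probability $u_j$, with indifference resolved by a coin. A rider who accepts is routed to $e\in j$ with probability $z_e/(\lambda_ju_j)$. If the reserve at $o(e)$ is nonempty, one of its tokens becomes an instruction to make $e$. Otherwise the rider is turned away and pays nothing.
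\item Tokens left in the reserve become instructions to wait, and start the next period in the reserve. All other tokens are free when their moves end.
\end{enumerate}
The instructions at each location are handed to its idle drivers in uniformly random order. If refusals leave fewer than $q_a$ drivers at $a$ in the next period, $q_a$ is lowered to their number.

\subsection{The rule executes every plan at the same scale}

Let
\[
G_n=\sum_{s=0}^n\binom{s+L-1}{s}\frac{M^{n-s}}{(n-s)!},\qquad \alpha(N,L,M)=\frac{G_{N-1}}{G_N}.
\]
The constant in~\eqref{eq:alpha} is $\alpha(N,L)=\alpha(N,L,N)$.

\begin{theorem}\label{thm:dispatch}
Run the reserve rule with $N$ drivers on any plan of mass $M$, and let $\alpha=\alpha(N,L,M)$. Conditional on any world path $\omega$:
\begin{enumerate}
\item[(a)] at every instant, each reserve is nonempty with probability exactly $\alpha$;
\item[(b)] each move $e$ other than waiting is made exactly $\alpha z_e$ times in expectation.
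\end{enumerate}
Expected welfare is therefore $\alpha$ times the value of the plan. Moreover,
\begin{equation}\label{eq:mva}
0\le(1-\alpha)(N-M\alpha)\le\alpha L .
\end{equation}
In particular, for $M=N$ we have $(1-\alpha)^2\le\alpha L/N$.
\end{theorem}

\subsection{Why does surge not matter?}

Let $f_a$ be the planned ride flow out of $a$ in the current period. Suppose for a moment that the fleet size is random, and that the numbers of free tokens are independent Poisson variables with means $\rho x_a(t)$, for some $\rho<1$. Then tokens join the reserve at $a$ as a Poisson process of rate $\rho f_a$, and requests reach it at rate $f_a$. The reserve is a single-server queue with load $\rho$. Surge changes $f_a$, which changes the speed of this queue but not its stationary law.

A stationary queue of this kind has Poisson output, independent of what it leaves behind. The free tokens of later periods are therefore again independent and Poisson, and errors do not accumulate. Changes in the planned position of the fleet are carried entirely by the free tokens. Finally, the number of tokens never changes, so we can condition on its being $N$. This gives~\eqref{eq:init}.

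The rule sometimes turns a rider away while a free token is present. This is how it protects supply that the plan needs for later demand.

\section{Incentive compatible surge pay for a fleet}\label{sec:pay}

\subsection{Payments that implement a map of location values}

Let $H_a(t)$ be an adapted process, meant as the future earnings of a driver who is idle at $a$ in period $t$. Define
\[
W_a=\max_{e\text{ empty},\;o(e)=a}(\bar H_e-c_e),\qquad \Delta_a=H_a(t)-W_a .
\]
Here $W_a$ is the value of her best unpaid move. Let $\pi_a$ be the probability, at the start of the period, that a given idle driver at $a$ is instructed to take a ride. Under the reserve rule it depends only on $q_a,m_a,f_a$, and $x_a(t)$. For a constant $\eta\ge0$, an instruction $e$ from $a$ pays
\begin{equation}\label{eq:pay}
w_e=c_e+W_a-\bar H_e+\eta+(\Delta_a-\eta)\,\frac{\mathbf 1\{e\text{ is a ride}\}}{\pi_a},
\end{equation}
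where the last fraction is read as $1$ if $\pi_a=0$.

\begin{lemma}\label{lem:pay}
Suppose that $\Delta_a\ge\eta$ always. Consider any dispatch rule that generates a period's instructions without regard to that period's refusals and hands them out at each location in uniformly random order. Under~\eqref{eq:pay}, after any history and for any strategies of the other drivers, a driver who is idle at $a$ at the start of period $t$ earns exactly $H_a(t)$ in expectation by following all instructions. Under any strategy she earns at most $H_a(t)-\eta\,\E[\text{number of her refusals}]$.
\end{lemma}

Other drivers affect her only through $\pi_a$. When a location is crowded, rides are rarer and each pays proportionally more.

\subsection{The main theorem}

Our mechanism runs the reserve rule on an optimal plan of mass $N$, quotes riders the prices $p_j$ of Lemma~\ref{lem:fluid}, and pays~\eqref{eq:pay} with $H=\alpha h$ and $\eta=0$.

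\begin{theorem}\label{thm:main}
In every market, with $\alpha=\alpha(N,L)\ge1-\sqrt{L/N}$, the mechanism has the following properties.
\begin{enumerate}
\item[(a)] It is IC, and no group of drivers can raise its total expected earnings by deviating.
\item[(b)] A ride $e$ from location $a$ pays
\[
w_e=c_e+\alpha\,(p_e-c_e)+b_a,\qquad b_a=\Delta_a\,\frac{1-\pi_a}{\pi_a}\ge0 .
\]
The surge $b_a$ is known at the start of the period and is the same for all rides and drivers at $a$.
\item[(c)] When drivers follow instructions, expected welfare is $\alpha\cdot\FLU\ge\alpha\cdot\OPT$. Every driver and every rider class receives $\alpha$ times its competitive payoff, and expected fares equal expected driver pay.
\end{enumerate}
If $h_0>0$, an arbitrarily small change in the payments preserves (a) and (c) and makes refusals strictly costly. Then (c) holds in every Nash equilibrium.
\end{theorem}

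Riders face posted prices and so have no reason to misreport. Drivers are indifferent among starting positions, since $\E H_a(1)=\alpha h_0$ for all $a$. Drivers at the same place and time are treated alike, regardless of past refusals.

\subsection{Why is the surge additive?}\label{sec:additive}

The term $\alpha(p_e-c_e)$ equals $H_a(t)-\bar H_e$, the driver's opportunity cost of the trip. It accounts for the length, the destination, and the chance that surge changes on the way. The one cost that remains is the risk of getting no ride in a valuable period. A driver bears that risk before she knows which trip she will get, so its compensation can be the same for all trips. In Theorem~\ref{thm:main}, the platform keeps a share $1-\alpha$ of each net fare and returns all of it as additive surge and positioning pay.

To compare with \citet{gn}, take one location, no costs, and no empty move other than waiting. Then $\Delta(t)=H(t)-\E[H(t+1)\mid\F_t]$, and~\eqref{eq:pay} pays a ride of $\tau$ periods
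\[
\E\Big[\sum_{s=1}^{\tau-1}\Delta(t+s)\,\Big|\,\F_t\Big]+\frac{\Delta(t)}{\pi}.
\]
If $\Delta$ is a function of a two-state Markov chain, the first term is an affine function of $\tau$ plus a multiple of the chain's $\tau$-step transition probability. This matches the shape of their IC prices. If $\Delta$ is a constant $m$, the pay is $m(\tau-1)+m/\pi$, the counterpart of their affine rule $m\tau+m/\lambda$.

When $\pi_a>0$, an empty move is paid only if it is worse for the driver than her best unpaid move. So if drivers cannot relocate, and the plan serves some demand at every location in every period, only rides are paid.

\section{The guarantee is tight}\label{sec:limits}

\begin{theorem}\label{thm:tight}
For every $N$ and $L$, the infimum of $\OPT/\FLU$ over markets with $\FLU>0$ is exactly $\alpha(N,L)$. It is approached by markets with constant arrival rates and no uncertainty about the world.
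\end{theorem}

The competitive payoffs sum to $\FLU$. Hence no mechanism without a subsidy can always give everyone a larger share of them than Theorem~\ref{thm:main} does.

One could still hope to do better against $\OPT$ itself. Suppose that the market is given as an explicit scenario tree with finitely many values, and $N$ is written in unary. Then $\alpha\cdot\FLU$ approximates $\OPT$ within a factor $\alpha$ in polynomial time.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ such that, for every fixed integer $k\ge1$, it is NP-hard to approximate $\OPT$ within a factor $1-c/\sqrt k$ in markets with $N=kL$.
\item[(b)] For every $\varepsilon\in(0,1/2)$, it is NP-hard to approximate $\OPT$ within a factor $(N/L)^{1/2-\varepsilon}$ in markets with $N\le L$. It is also NP-hard to achieve any constant factor.
\end{enumerate}
\end{theorem}

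Both reductions use travel times that depend on the world. The first exploits the gap between exact balance and random-like balance, as in the hardness of discrepancy \citep{cnn} and of concave coverage \citep{bff}. The second adapts the hardness of maximizing coverage minus cost \citep{fimn}.

\section{Extensions}\label{sec:ext}

\subsection{Fixed starting positions}

Suppose that $n_a$ drivers start at each location $a$, for both the mechanism and the planner. Let $Y$ bound the sum of all values and costs along any route that one driver can take.

\begin{proposition}\label{prop:start}
Run the reserve rule from empty reserves, on the best plan with $x_a(1)=n_a$. Its expected welfare is at least $\OPT-4\sqrt{NL}\,Y$.
\end{proposition}

The loss per driver is thus at most $4\sqrt{L/N}\,Y$.

\subsection{Fares that respond to local supply}

So far rider prices depend only on the world. Letting prices respond to congestion is known to improve the exponent of the loss from $1/2$ to $2/3$ in several models \citep{kr,clj,bmz}. The same holds under arbitrary surge.

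Let $L\le N$, $\delta=(L/N)^{1/3}$, and $g(q)=(1+\delta)q/(q+2)$. Change step~2 of the reserve rule as follows. A rider of a class $j$ with $u_j>0$ is first routed to $e\in j$ with probability $z_e/(\lambda_ju_j)$. She is then quoted a price that she accepts with probability $u_j\,g(q_{o(e)})$. Draw the starting state as in Lemma~\ref{lem:product} in the appendix.

\begin{proposition}\label{prop:smooth}
Suppose that in the optimal plan every class has $u_j\le1/2$ and
\[
B_j(yu_j)\ge B_j(u_j)+p_ju_j(y-1)-\kappa B_j(u_j)(y-1)^2\qquad\text{for all }y\in[0,2].
\]
Let $V=\E\sum_j\lambda_jB_j(u_j)$ be the plan's gross value. Then the modified rule has expected welfare at least $\FLU-(3+33\kappa)(L/N)^{2/3}\,V$.
\end{proposition}

Values that are uniform on $[0,\bar v_j]$ satisfy the inequality with $\kappa=1/3$. Lemma~\ref{lem:pay} makes both extensions IC. We do not claim exact budget balance for them.

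\section{Conclusion}

A platform can price, match, and pay a finite fleet under arbitrary surge and lose no more, relative to the fluid benchmark, than it must in the worst stationary market. Driver incentives add nothing to this loss when pay consists of opportunity cost and additive surge.

Three questions remain open: whether the same loss is achievable when arrivals are not conditionally Poisson, what is achievable when drivers have private costs, and what the best polynomial-time factor is when $N\ll L$. For the last, \eqref{eq:mva} gives order $N/L$, while Theorem~\ref{thm:hard} rules out about $\sqrt{N/L}$.

\appendix

\section{Proofs of benchmark and dispatch results}

\subsection{Proof of Lemma~\ref{lem:fluid}}

Fix a policy of the planner. Let $z_e$ be the expected number of drivers who make move $e$, given $\omega$, and let $x_a(1)$ be the expected number who start at $a$. Since the world is exogenous, $z_e$ is $\F_t$-measurable for each move of period $t$. The flow constraints hold in every realization, and hence in expectation. Define $u_j$ by $\sum_{e\in j}z_e=\lambda_ju_j$; then $u_j\le1$.

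For any $p$, the total value of the class-$j$ riders served is at most $p$ times their number, plus the sum of $(v-p)^+$ over all class-$j$ riders. Taking expectations given $\omega$ and minimizing over $p$ bounds it by $\lambda_jB_j(u_j)$. So $\OPT\le\FLU$.

The fluid problem has linear constraints, and its objective extends to a finite concave function on the whole space. It therefore has Lagrange multipliers. Scale each multiplier by the probability of its node in the scenario tree. The Lagrangian is the plan's value plus
\[
\E\Big[\sum_jp_j\Big(\sum_{e\in j}z_e-\lambda_ju_j\Big)+\sum_{a,t}h_a(t)\Big(x_a(t)-\sum_{e\text{ in period }t:\,o(e)=a}z_e\Big)\Big]+h_0\Big(N-\sum_ax_a(1)\Big),
\]
where $x_a(t)$ stands for the inflow when $t\ge2$. Optimality in $z_e$ gives (a). Applied to waiting, (a) gives $h\ge0$. Optimality in $u_j$ says that $u_j$ maximizes $B_j(u)-p_ju$, which is (b).

Optimality in $x_a(1)$ gives $\E h_a(1)\le h_0$, with equality if $x_a(1)>0$. If $x_a(1)=0$, raise $h_a(1)$ by $h_0-\E h_a(1)$. This preserves (a), because no flow leaves $a$ in period 1 and no move ends in period 1. Finally, by (a) and flow conservation,
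\[
\E\sum_ez_e(p_e-c_e)=\E\Big[\sum_{a,\,t\ge1}x_a(t)h_a(t)-\sum_{a,\,t\ge2}x_a(t)h_a(t)\Big]=Nh_0 .\tag*{\qed}
\]

\subsection{The product form}

We prove a version that also covers Proposition~\ref{prop:smooth}. Let $g$ be bounded, with $g(0)=0$ and $\inf_{q\ge1}g(q)>0$. Suppose that step~2 of the rule dispatches each ride $e$ at rate $z_e\,g(q_{o(e)})$. The reserve rule itself has $g(q)=\mathbf 1\{q\ge1\}$. Put $\nu(q)=1/(g(1)\cdots g(q))$, with $\nu(0)=1$, and
\[
G^g_n=\sum_{q_1+\dots+q_L+m=n}\frac{M^m}{m!}\prod_a\nu(q_a).
\]

\begin{lemma}\label{lem:product}
Start from the law proportional to $\prod_a\nu(q_a)\,x_a(1)^{m_a}/m_a!$ on states with $N$ tokens. Given $\omega$, at every instant the reserves have the law
\begin{equation}\label{eq:law}
\PP(q_1,\dots,q_L)=\frac1{G^g_N}\,\frac{M^{N-s}}{(N-s)!}\prod_a\nu(q_a),\qquad s=\sum_aq_a\le N .
\end{equation}
With $\gamma=G^g_{N-1}/G^g_N$, we have $\E g(q_a)=\gamma$ and $\E[N-s]=M\gamma$. Each move $e$ other than waiting is made $\gamma z_e$ times in expectation.
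\end{lemma}

\begin{proof}
Fix $\omega$, so that the plan and all times $t_e$ are deterministic. Choose $0<\rho<\inf_{q\ge1}g(q)$, and let $\nu_\rho(q)\propto\rho^q\nu(q)$ be a probability law. We first run the rule with a random number of tokens, starting from independent $q_a\sim\nu_\rho$ and $m_a\sim\Poi(\rho x_a(1))$. Let $Z_e$ be the number of tokens that make move $e$, not counting those that wait in a reserve.

\textbf{Step 1: an invariant.} We claim that at the start of each period $t$ the following variables are independent:
\begin{itemize}
\item the reserves $q_a\sim\nu_\rho$;
\item the free tokens $m_a\sim\Poi(\rho x_a(t))$;
\item the counts $Z_e\sim\Poi(\rho z_e)$ of earlier moves with $t_e>t$.
\end{itemize}
This holds for $t=1$. Suppose that it holds for $t$. By Poisson thinning, step~1 of the rule gives counts $Z_e\sim\Poi(\rho z_e)$ for the empty moves and, at each $a$, a Poisson process of rate $\rho f_a$ of tokens joining the reserve. These are independent of each other, of the reserves, and of the moves in progress.

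During the period, the reserve at $a$ is thus a birth--death chain with birth rate $\rho f_a$ and death rate $f_ag(q)$. It starts in $\nu_\rho$, and
\begin{equation}\label{eq:db}
\rho\,\nu_\rho(q)=g(q+1)\,\nu_\rho(q+1).
\end{equation}
So it is stationary and reversible, whatever the value of $f_a$. Fix an instant $\theta\in[0,1]$ of the period. The deaths before $\theta$ are the births of the chain run backward from $\theta$. They therefore form a Poisson process of rate $\rho f_a$ that is independent of the reserve at time $\theta$.

Each death is ride $e$ with probability $z_e/f_a$, independently of the chain and of the other deaths. Taking $\theta=1$, the ride counts out of $a$ are independent $\Poi(\rho z_e)$ variables, independent of the final reserve. Different locations use independent inputs. Hence the final reserves and the counts of all moves in progress during period $t$ are independent. Adding the counts with $d(e)=a$ and $t_e=t+1$ gives $m_a\sim\Poi(\rho x_a(t+1))$, which proves the claim.

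At an instant $\theta$ inside a period, the tokens that have left the reserve at $a$ number $\Poi(\rho f_a\theta)$, and those yet to join it number $\Poi(\rho f_a(1-\theta))$. These two counts and the reserve are independent. The plan conserves mass. So at every instant the reserves are independent with law $\nu_\rho$, and the number of other tokens is an independent $\Poi(\rho M)$ variable.

\textbf{Step 2: conditioning.} The total number $K$ of tokens never changes, so $\{K=N\}$ is an event about the starting state. Conditioning on it gives exactly the process in the lemma. By Step~1, it also gives~\eqref{eq:law}.

We have $\PP(K=n)=C\rho^nG_n^g$ for a constant $C$. At the end of the period of move $e$, $K$ is the sum of $Z_e$ and a variable independent of it. Since $i\,\PP(Z_e=i)=\rho z_e\PP(Z_e=i-1)$,
\[
\E[Z_e\mid K=N]=\rho z_e\,\frac{\PP(K=N-1)}{\PP(K=N)}=\gamma z_e .
\]
The same computation gives $\E[N-s]=M\gamma$. With~\eqref{eq:db} in place of the Poisson identity, it gives $\E g(q_a)=\gamma$.
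\end{proof}

\subsection{Proof of Theorem~\ref{thm:dispatch}}

Take $g(q)=\mathbf 1\{q\ge1\}$. Then $\nu\equiv1$ and $G^g_n=G_n$, so Lemma~\ref{lem:product} gives (a) and (b). While the reserve at $o(e)$ is nonempty, a ride $e\in j$ with $z_e>0$ generates value at rate $(z_e/u_j)B_j(u_j)$. By (a), class $j$ therefore contributes $\alpha\lambda_jB_j(u_j)$. By (b), and since waiting is free, expected costs are $\alpha\sum_ec_ez_e$.

For~\eqref{eq:mva}, let $Q_n$ be the mean of $s$ under~\eqref{eq:law} with $n$ tokens. Then $Q_N=N-M\alpha\ge0$. Removing a token from reserve $a$ is a weight-preserving bijection from the $N$-token states with $q_a\ge1$ to the $(N-1)$-token states. Hence $Q_N=\alpha(L+Q_{N-1})$.

The ratio of the probabilities of $s$ with $N$ and with $N-1$ tokens is proportional to $1/(N-s)$, which increases in $s$. So $Q_{N-1}\le Q_N$, and $(1-\alpha)Q_N\le\alpha L$. \qed

\section{Proofs of incentive results}

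\subsection{Proof of Lemma~\ref{lem:pay}}

We use backward induction on $t$; the claim is trivial after period $T$. Since the world is exogenous, the expectation of $H_{d(e)}(t_e)$ given everything observable during period $t$ is $\bar H_e$.

Suppose that the driver receives instruction $e$. Her payoff from following it, plus the expected value of $H$ when she is next idle, is
\[
w_e-c_e+\bar H_e=W_a+\eta+(\Delta_a-\eta)\frac{\mathbf 1\{e\text{ is a ride}\}}{\pi_a}\;\ge\;W_a+\eta .
\]
If she refuses, the same quantity is at most $W_a$. So a refusal lowers it by at least $\eta$, whatever the instruction.

Given the history at the start of the period, the fraction above has mean $1$, for any strategies of the other drivers. The displayed quantity therefore has mean $W_a+\Delta_a=H_a(t)$. Applying the induction hypothesis at the period when she is next idle gives both claims. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

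For an empty move $e$ from $a$, Lemma~\ref{lem:fluid}(a) and $c_e\ge0$ give
\[
\alpha\bar h_e-c_e\le\alpha(\bar h_e-c_e)\le\alpha h_a(t).
\]
So $\Delta_a\ge0$ and Lemma~\ref{lem:pay} applies. It shows that the mechanism is IC. It also shows that no profile of strategies gives any driver more than she earns by following instructions. This proves (a).

With $\eta=0$, \eqref{eq:pay} pays a ride $c_e+H_a(t)-\bar H_e+b_a$. Only rides with $z_e>0$ are dispatched, and for them $H_a(t)-\bar H_e=\alpha(p_e-c_e)$. This proves (b).

For (c), Lemma~\ref{lem:fluid}(b) shows that $p_j$ can serve as the price in step~2. Theorem~\ref{thm:dispatch} then gives welfare $\alpha\cdot\FLU$, and gives class $j$ the surplus $\alpha\lambda_j\E(v_j-p_j)^+$. Starting positions are independent of $\omega$, so each driver earns $\alpha h_0$ by Lemma~\ref{lem:pay} and Lemma~\ref{lem:fluid}(c). Expected pay is expected earnings plus expected costs:
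\[
N\alpha h_0+\alpha\,\E\sum_ec_ez_e=\alpha\,\E\sum_ep_ez_e .
\]
The right side is the expected total of fares.

For the last claim, fix $\varepsilon\in(0,1)$, and use
\[
\eta=\varepsilon\alpha h_0/T,\qquad H_a(t)=(1-\varepsilon)\alpha h_a(t)+\eta\,(T+1-t)^+ .
\]
Every move takes at least one period, so the first display of this proof now gives $\Delta_a\ge\eta$. We still have $\E H_a(1)=\alpha h_0$, so (a) and (c) follow as before. By Lemma~\ref{lem:pay}, a driver who refuses with positive probability is not playing a best response. \qed

\section{Proofs of tightness results}

\subsection{Proof of Theorem~\ref{thm:tight}}

Theorem~\ref{thm:dispatch} gives $\OPT\ge\alpha(N,L)\,\FLU$. For the converse, arrange the locations in a cycle and fix an integer $D\ge2$. In every period, riders of value $1$ arrive at each $a$ at rate $\lambda=N/(LD)$. Their ride goes to $a+1$, costs nothing, and takes $D$ periods. The only empty move is waiting. The plan that starts with mass $\lambda D$ at each location serves all demand, so $\FLU=\lambda LT$.

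Let $R_a(t)$ be the number of riders at $a$ in period $t$. Consider any policy. Let $n_a$ be its number of starting drivers at $a$, and $A_a(t)$ its number of rides out of $a$ through period $t$. Then $A_a(t)\le N$ for $t\le D$, and for $t>D$,
\begin{equation}\label{eq:upper}
A_a(t)\le\min\{A_a(t-1)+R_a(t),\;n_a+A_{a-1}(t-D)\}.
\end{equation}

Now consider a second market with the same riders, in which rides take $D-1$ periods. The plan that starts with mass $\lambda(D-1)$ at each location serves all demand and has mass $M=N(1-1/D)$. Run the reserve rule on this plan with $N$ drivers, and define $n'_a$ and $A'_a(t)$ as above.

From period $D-1$ on we have $x_a(t)=f_a=\lambda$, so every free token joins the reserve. Hence, for $t>D$, at least $n'_a+A'_{a-1}(t-D)$ tokens have entered the reserve at $a$ before period $t$, counting those that started there. It follows that
\begin{equation}\label{eq:lower}
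A'_a(t)\ge\min\{A'_a(t-1)+R_a(t),\;n'_a+A'_{a-1}(t-D)\}.
\end{equation}

Let $K_a=2N+\sum_{b\le a}(n_b-n'_b)\in[N,3N]$. Both fleets have size $N$, so $K_a-K_{a-1}=n_a-n'_a$ all the way around the cycle. Induction on $t$ with~\eqref{eq:upper} and~\eqref{eq:lower} gives $A_a(t)\le A'_a(t)+K_a$. By Theorem~\ref{thm:dispatch},
\[
\OPT\le\alpha(N,L,M)\,\lambda LT+3NL .
\]
Divide by $\FLU$, let $T\to\infty$, and then let $D\to\infty$. The claim follows because $\alpha(N,L,M)$ is continuous in $M$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}(a)}

We use the following theorem of \citet{petrank}. There are an integer $r$ and a constant $\xi>0$ for which the next problem is NP-hard. The input has three disjoint \emph{sides} of $n$ elements each, and a family of triples with one element from each side. Each element lies in at most $r$ triples. One must distinguish families that contain $n$ disjoint triples from families in which at most $(1-\xi)n$ triples can be disjoint. Below, $c_0,c_1,\dots$ are positive constants that do not depend on $k$ or $n$.

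\textbf{The market.} Make each triple a location, and add locations with no rides until $L=rn$. Let $K=rk$, $N=Kn=kL$, and $T=2$. There are no costs and no relocations.

In period 1, each triple $i$ has rides $(i,\ell)$, $\ell=1,\dots,K$, from $i$ back to $i$. Each has its own class of riders, with value $1$ and rate $N$. In period 2, the world reveals a uniformly random side and an independent, uniformly random subset $I\subseteq\{1,\dots,K\}$. Ride $(i,\ell)$ has $t_e=2$ if $\ell\in I$, and $t_e=3$ otherwise. For each element $w$ of the revealed side, riders of value $1$ then arrive at rate $|I|$, and can be served from any triple that contains $w$. There are $3\cdot2^K$ world paths, a constant for fixed $k$.

Let $\varphi_\mu(s)=\E\min\{s,\Poi(\mu)\}$ and $V^*=N+n\,\E\varphi_{|I|}(|I|)$. Then $N\le V^*\le2N$.

\textbf{Case 1: there are $n$ disjoint triples.} Start $K$ drivers at each of them, and send one on each ride. With probability at least $1-Ne^{-N}$ all of these rides have a rider. Then each period-2 class has exactly $|I|$ drivers available. So $\OPT\ge V^*-o(1)$ as $n\to\infty$.

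\textbf{Case 2: at most $(1-\xi)n$ triples can be disjoint.} Condition on the outcome of period 1, and let $m_{i\ell}$ be the number of drivers on ride $(i,\ell)$. Putting an additional driver on a ride gains $1$ in period 1 and loses at most $1$ in period 2. For an upper bound we may therefore assume that $\sum m_{i\ell}=N$. Put
\[
y_{w\ell}=\sum_{i\ni w}m_{i\ell}-1,\qquad D_w=\sum_{\ell\in I}y_{w\ell}.
\]
Then $\sum_{w,\ell}y_{w\ell}=0$. Expected welfare is at most $N+\frac13\sum_w\E\varphi_{|I|}(|I|+D_w)$, where $w$ ranges over all $3n$ elements.

\emph{Many $y_{w\ell}$ are nonzero.} Fix $\ell$, and let $S=\{w:y_{w\ell}\ne0\}$. The triples with $m_{i\ell}\ge1$ that avoid $S$ are disjoint. Every element of the first side outside $S$ lies in a triple with $m_{i\ell}\ge1$, and each element of $S$ lies in at most $r$ triples. So there are at least $n-r|S|$ disjoint triples, which gives $|S|\ge\xi n/r$. Let $k_w$ be the number of $\ell$ with $y_{w\ell}\neq0$. The average of $k_w$ over $w$ is then at least $\xi K/(3r)$.

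\emph{The imbalance is large.} Write $D_w=\frac12\sum_\ell y_{w\ell}+\frac12\sum_\ell\epsilon_\ell y_{w\ell}$, with independent uniform signs $\epsilon_\ell$. Khintchine's inequality gives $\E|\sum_\ell\epsilon_\ell y_{w\ell}|\ge(\sum_\ell y_{w\ell}^2/3)^{1/2}$. Adding a constant to a symmetric variable cannot lower its mean absolute value. Hence $\E|D_w|\ge\sqrt{k_w/12}\ge k_w/\sqrt{12K}$, and the average of $\E|D_w|$ over $w$ is at least $c_0\sqrt K$.

\emph{Imbalance is costly.} For an integer $1\le\mu\le K$, let
\[
\sigma_\mu=\tfrac12\big(\varphi_\mu(\mu+1)-\varphi_\mu(\mu-1)\big),\qquad
\chi(d)=\varphi_\mu(\mu)+\sigma_\mu d-\varphi_\mu(\mu+d).
\]
Then $\chi(0)=0$ and $\chi(1)=\chi(-1)$. The second difference of $\chi$ at $d$ is $\PP(\Poi(\mu)=\mu+d)$. By Stirling's formula, this is at least $2c_1/\sqrt\mu$ when $|d|\le\sqrt\mu$. So $\chi(d)\ge c_1d^2/\sqrt\mu$ for integers $|d|\le\sqrt\mu+1$, and by convexity $\chi(d)\ge c_1|d|$ for larger $|d|$. In both cases,
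\[
\chi(d)\ge c_1\psi(|d|),\qquad\psi(x)=\frac{x^2}{x+\sqrt K}.
\]
When $I=\emptyset$ we have $D_w=0$, and we set $\sigma_0=0$.

The linear terms cancel. Indeed, $\E[\sigma_{|I|}\mathbf 1\{\ell\in I\}]$ does not depend on $\ell$, so $\sum_w\E[\sigma_{|I|}D_w]$ is a multiple of $\sum_{w,\ell}y_{w\ell}=0$. The function $\psi$ is convex and increasing, so Jensen's inequality gives
\[
\OPT\le V^*-nc_1\psi(c_0\sqrt K)=V^*-c_2n\sqrt K\le\big(1-c_3/\sqrt k\big)V^*.
\]
Taking $c=c_3/2$ separates the two cases for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}(b)}

For every $\varepsilon>0$, it is NP-hard to approximate the independence number $\iota$ of an $n$-vertex graph within a factor $n^{\varepsilon-1}$ \citep{zuck}. Given a graph with $n\ge2$, form a list of \emph{tests}: each edge, and $n-1-\deg(v)$ copies of $\{v\}$ for each vertex $v$. Every vertex lies in $n-1$ tests, and there are $P\le n^2$ tests.

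The market has $N=n$ drivers, a depot, $3n^3$ other locations, and $T=2$. Period 1 reveals a uniformly random location other than the depot. For each vertex $v$ there is an empty move from the depot to that location, at cost $(\mathrm e-1)(n-1)-1$. Period 2 reveals a uniformly random test, and move $v$ ends in time for period 2 exactly when $v$ is in the test. Riders of value $\mathrm eP$ then arrive at the revealed location at rate $1$, and serving them costs nothing. There are no other riders or relocations.

Drivers who start away from the depot add at most $n\cdot\mathrm eP/(3n^3)<1$ to expected welfare. Suppose that $m$ drivers leave the depot, and that $s_\tau$ of them choose a vertex in test $\tau$. We have $\mathrm e\,\varphi_1(s)\le(\mathrm e-1)s-(s-1)^+$, with equality for $s\le1$. So these drivers generate net welfare at most
\[
m-\sum_\tau(s_\tau-1)^+ .
\]
They generate exactly $m$ if they choose distinct vertices of an independent set. While some $s_\tau\ge2$, removing a driver counted in $s_\tau$ does not lower the displayed expression. The expression is therefore at most $\iota$, and $\iota\le\OPT\le\iota+1$.

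Rounding the cost and the value to $O(\log n)$ bits changes $\OPT$ by less than $1/2$. Since $N/L=\Theta(n^{-2})$, both claims follow. \qed

\section{Proofs of the extensions}

\subsection{Proof of Proposition~\ref{prop:start}}

Adding one token to the starting state, free or in reserve, changes expected welfare by at most $Y$. To see this, give every token its own random draws, and take the added token from a reserve only when no other token is there. This does not change the law of the instructions. All other tokens then move exactly as before, and the added token follows a single route.

Next, couple the law~\eqref{eq:init} with the actual start. Draw the reserves, with total $s$. Independently place $N$ tokens, each at $a$ with probability $n_a/N$, and let $m'_a$ be the counts. Deleting $s$ of these tokens at random gives the free tokens of~\eqref{eq:init}. The two starting states differ by at most $2s+\sum_a|m'_a-n_a|$ additions and removals. We have
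\[
\E s=N(1-\alpha)\le\sqrt{NL},\qquad \sum_a\E|m'_a-n_a|\le\sum_a\sqrt{n_a}\le\sqrt{NL}.
\]

Let $\Phi$ be the value of the plan. By Theorem~\ref{thm:dispatch}, expected welfare is at least $\alpha\Phi-3\sqrt{NL}\,Y$. The proof of Lemma~\ref{lem:fluid} gives $\Phi\ge\OPT$. Decomposing the plan into routes on each world path gives $\Phi\le NY$, and so $(1-\alpha)\Phi\le\sqrt{NL}\,Y$. \qed

\subsection{Proof of Proposition~\ref{prop:smooth}}

Since $g<2$ and $u_j\le1/2$, the acceptance probabilities are valid. Ride $e$ is dispatched at rate $z_eg(q_{o(e)})$, so Lemma~\ref{lem:product} applies with $M=N$.

Let $\beta=1+\delta$. Then $\nu(q)=\beta^{-q}\binom{q+2}2$, and $\binom{q+2}2$ counts the ways to split $q$ into three ordered parts. So~\eqref{eq:law} is the law of the basic reserve rule with $3L$ reserves and mass $\beta N$, after its reserves are merged in groups of three. In particular, $\gamma=\E g(q)=\beta\,\alpha(N,3L,\beta N)$.

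Let $\alpha_\ell=\alpha(N,\ell,\beta N)$ for $1\le\ell\le3L$. The expected number of tokens outside the reserves is $\beta N\alpha_\ell\le N$, so $\alpha_\ell/(1-\alpha_\ell)\le1/\delta$. Then~\eqref{eq:mva} gives
\[
1-\beta\alpha_\ell\le\frac{3L}{N\delta}=3\delta^2,\qquad \beta(1-\alpha_\ell)\le\delta+3\delta^2\le4\delta .
\]
Thus $1-3\delta^2\le\gamma\le1$.

Given the total $q$ of a group, its first two parts are both empty with probability $2/((q+1)(q+2))$. The unconditional probability of this event is $(1-\alpha_{3L})(1-\alpha_{3L-1})$. Since $g(q)-1=\delta-2\beta/(q+2)$,
\[
\E(g(q)-1)^2\le\delta^2+2\beta^2(1-\alpha_{3L})(1-\alpha_{3L-1})\le33\delta^2 .
\]

All reserves have the same law at all times, so class $j$ contributes $\lambda_j\E B_j(u_jg(q))$. By Lemma~\ref{lem:fluid}(b), $B_j(u_j)\ge p_ju_j$. With the hypothesis and $\gamma\le1$, the contribution is therefore at least $(\gamma-33\kappa\delta^2)\lambda_jB_j(u_j)$. Expected costs are $\gamma$ times those of the plan. Hence expected welfare is at least $\gamma\cdot\FLU-33\kappa\delta^2V$. The claim follows from $0\le\FLU\le V$. \qed

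\end{document}
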